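\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strichartz estimates outside many convex obstacles]
{A short proof of the Strichartz estimates without loss outside many
strictly convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

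\begin{abstract}
We give a short proof of a theorem of Lafontaine: under Ikawa's conditions,
the Schr\"odinger and wave flows outside finitely many strictly convex
obstacles of $\R^3$ obey the same global non-endpoint Strichartz estimates as
the free flows. A $TT^*$ argument on small pieces of phase space replaces the
gluing by smoothing estimates near the obstacles, and a single approximate
solution serves for both equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta_1,\dots,\Theta_N$ be disjoint compact subsets of $\R^3$, smooth and
strictly convex in the sense that their principal curvatures are positive. Let
$\Delta$ be the Dirichlet Laplacian of $\Omega=\R^3\setminus\bigcup\Theta_i$.
We consider the Schr\"odinger equation
\begin{equation}\label{eq:S}
i\partial_tu+\Delta u=0,\qquad u(0)=u_0,
\end{equation}
and the wave equation
\begin{equation}\label{eq:W}
\partial_t^2u-\Delta u=0,\qquad (u(0),\partial_tu(0))=(u_0,u_1).
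\end{equation}
Strichartz estimates bound the $L^q_tL^r_x$ norms of the solutions by Sobolev
norms of the data. They are \emph{without loss} when the Sobolev index is the
one dictated by scaling.

In the whole space these estimates go back to \cite{Str}; see \cite{KT} for
their final form. Outside one strictly convex obstacle they are due to Smith
and Sogge \cite{SS95,SS00} for waves and to Ivanovici \cite{Iva} for the
Schr\"odinger equation. With two obstacles or more, some rays are trapped, and
the local smoothing estimate, which is the usual way to pass from short to long
times, fails \cite{Bur}. Burq, Guillarmou and Hassell \cite{BGH} found, on
manifolds without boundary, that the Strichartz estimates survive when the
trapped set is hyperbolic and thin enough. Lafontaine carried this over to two
convex obstacles \cite{LafS,LafW}, and then to any number of them \cite{Laf}
under the two conditions of Ikawa \cite{Ika}.

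To state them, let $\mathcal P$ be the set of primitive periodic rays. For
$\gamma\in\mathcal P$, let $d_\gamma$ be its length, let
$\mu_\gamma,\mu_\gamma'$ be the eigenvalues of its linearized Poincar\'e map
that lie in the unit disc, and put
$\lambda_\gamma=|\mu_\gamma\mu_\gamma'|^{1/2}$.

\begin{defn}[Ikawa's conditions]
The obstacles satisfy Ikawa's conditions if
\begin{gather}
\sum_{\gamma\in\mathcal P}\lambda_\gamma d_\gamma e^{\alpha d_\gamma}<\infty
\quad\text{for some }\alpha>0,\label{eq:IK1}\\
\operatorname{Conv}(\Theta_i\cup\Theta_j)\cap\Theta_k=\emptyset
\quad\text{whenever $i,j,k$ are distinct.}\label{eq:IK2}
\end{gather}
\end{defn}

The purpose of this note is to give a simpler proof of the main theorem of
\cite{Laf}. We write $\|f\|_{\dot H^s}=\|(-\Delta)^{s/2}f\|_{L^2(\Omega)}$.

\begin{thm}\label{th}
Assume \eqref{eq:IK1} and \eqref{eq:IK2}. The solutions of \eqref{eq:S} satisfy
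\[
\|u\|_{L^q(\R,L^r(\Omega))}\lesssim\|u_0\|_{L^2}
\qquad\text{if}\quad \frac2q+\frac3r=\frac32,\quad 2<q\le\infty,
\]
and the solutions of \eqref{eq:W} satisfy
\[
\|u\|_{L^q(\R,L^r(\Omega))}\lesssim\|u_0\|_{\dot H^s}+\|u_1\|_{\dot H^{s-1}}
\]
if $\frac1q+\frac3r=\frac32-s$, $\frac1q+\frac1r\le\frac12$, $2<q<\infty$ and
$2\le r\le\infty$.
\end{thm}

The condition $q\ne2$ removes only the endpoints, $(q,r)=(2,6)$ and
$(2,\infty)$ respectively.

\subsection*{Overview of the proof}

The proof in \cite{Laf} follows the scheme of \cite{BGH}. It first establishes a
microlocal smoothing estimate without loss off the trapped set, by a commutator
argument at the boundary. It then uses the H\"older regularity of the billiard
flow to split the data along periodic rays, with symbols depending on the
frequency. Finally it builds a parametrix for each equation, using the analysis
of phases and amplitudes in \cite{Ika,LafS,LafW}. We keep the idea, due to
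\cite{BGH}, of proving dispersion up to logarithmic times, and like \cite{Laf}
we obtain it from reflected plane waves in the manner of Ikawa. The rest is
shortened in three ways.

First, we cut phase space into finitely many fixed pieces $Q$ and apply the
$TT^*$ argument to each one. Only the part of the flow that goes from $Q$ back
to $Q$ has to be estimated. This device comes from the work of Guillarmou,
Hassell and Sikora \cite{GHS} and Hassell and Zhang \cite{HZ} on non-trapping
manifolds. Off the trapped set nothing comes back, so no commutator argument is
needed. Near it, the rays that come back are uniformly transversal to the
boundary, so no quantitative information on glancing rays is needed.

Second, the global properties of the reflected phases all follow from one
elementary inequality, a quantitative Fermat principle
(Lemma~\ref{lem:fermat}). It shows that they are well defined, that they are
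uniformly concave in the frequency, and that long rays shadow periodic ones.

Third, dispersion for waves is deduced from dispersion for the Schr\"odinger
equation by a Fourier transform in time. Subordination formulas of this kind
appear in \cite{MuS,DPR}.

Besides standard harmonic analysis, we use three known results, stated in
Section~\ref{sec:prop}: the estimates outside one obstacle, Ikawa's polynomial
resolvent bound, and propagation of singularities. The proof in \cite{Laf}
rests on them too, on the second one through \cite{Bur}. No result of
\cite{LafS,LafW,Laf} is used.

\subsection*{Notations}

\begin{itemize}
\item We put $P=\sqrt{-\Delta}$, and $\psi$ always denotes a real function in
$C_c^\infty(0,\infty)$. For all $h>0$ one has \cite{IMT}
\begin{equation}\label{eq:bern}
\|\psi(hP)\|_{L^p\to L^r}\lesssim h^{-3(1/p-1/r)},\qquad 1\le p\le r\le\infty.
\end{equation}
Unless otherwise stated $h$ is small. An operator is \emph{negligible} if its
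norm on $L^2$ is $O(h^\infty)$.

\item We put $U(t)=e^{ith\Delta/2}$. The letter $W$ stands for one of the two
groups
\[
W(t)=U(t)\ \text{ with }\sigma=\tfrac32,\qquad
W(t)=e^{-itP}\ \text{ with }\sigma=2 .
\]
A pair $(q,r)$ with $2<q<\infty$ is \emph{sharp} if $\frac2q+\frac3r=\frac32$
in the first case, and if $\frac1q+\frac1r=\frac12$ in the second. Then
$\sigma(\frac12-\frac1r)$ equals $\frac1q$ and $\frac2q$ respectively.

\item The unit normal to $\partial\Omega$ pointing into $\Omega$ is $\nn$. The
phase space $\M$ is $\overline\Omega\times(\R^3\setminus0)$, with $(x,\xi)$ and
$(x,\xi-2(\xi\cdot\nn)\nn)$ identified when $x\in\partial\Omega$. The billiard
flow $\Phi_t$ moves points with velocity $\xi$, tangent rays going straight on.
It is continuous on $\M$. A \emph{contact} of a ray is a passage through
$\partial\Omega$, possibly tangential, and its \emph{cosine} is
$|\xi\cdot\nn|/|\xi|$. The trapped set $\K\subset\M$ consists of the points
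whose ray is bounded in both time directions.

\item A \emph{cutoff} is an operator $Q=A\psi(hP)$ with
$A=\Op_h(a)\tilde\chi$. The symbol $a(x,\eta)$ is smooth, compactly supported in
$x$, independent of $h$, and independent of $\eta$ for large $\eta$. The test
function $\tilde\chi(x)$ equals one near its support. Either $A$ is
\emph{interior}: $\tilde\chi\in C_c^\infty(\Omega)$ and $\eta=\xi$. Or $A$ is
\emph{tangential}: $\tilde\chi$ is supported in a chart of boundary normal
coordinates $(x',x_3)$, $\eta=\xi'$, and $\Op_h(a)=a(x,hD_{x'})$. We set
\[
\supp Q=\{(x,\xi)\in\M:\ (x,\eta)\in\supp a,\ |\xi|\in\supp\psi\}.
\]

\item Such operators $A$ are uniformly bounded on $H^2$ and on every $L^p$.
Hence a cutoff is $O(1)$ on $L^\infty$, $O(h^{-3/2})$ from $L^2$ to $L^\infty$,
and $O(h^{-2})$ from $L^2$ to $H^2$. Since
$\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{1/4}\|f\|_{H^2}^{3/4}$, for $Z$ uniformly
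bounded on $L^2$ we have
\begin{equation}\label{eq:agmon}
QZ\text{ negligible}\ \Longrightarrow\ \|QZ\|_{L^2\to L^\infty}=O(h^\infty).
\end{equation}
\end{itemize}

\section{Known estimates and propagation outside the trapped set}
\label{sec:prop}

\subsection{Bounded times}

\begin{thm}[{\cite[Theorem 1.7]{Iva}; \cite{SS95}, see \cite[\S1]{SS00}}]
\label{thm:one}
Outside a single strictly convex obstacle, for sharp pairs, the solutions of
\eqref{eq:S} satisfy $\|u\|_{L^q(\R,L^r)}\lesssim\|u_0\|_{L^2}$, and the
solutions of \eqref{eq:W} with data supported in a fixed ball satisfy
$\|u\|_{L^q((0,1),L^r)}\lesssim\|u_0\|_{H^s_D}+\|u_1\|_{H^{s-1}_D}$. Here
$s=2/q$ and $H^s_D$ are the Dirichlet Sobolev spaces.
\end{thm}

It follows that in $\Omega$, for both groups and all sharp pairs,
\begin{equation}\label{eq:local}
\|W(t)\psi(hP)f\|_{L^q((0,1),L^r)}\lesssim h^{-\sigma(1/2-1/r)}\|f\|_{L^2}.
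\end{equation}
Indeed, let $u=W(t)\psi(hP)f$ with $\|f\|_{L^2}=1$. Write
$1=\chi_0+\dots+\chi_N$, where for $j\geq1$ the function $\chi_j$ equals one
near $\Theta_j$ and is supported close to it. Then $\chi_ju$ solves the equation
outside $\Theta_j$ alone, or in $\R^3$ if $j=0$, with a source. For $U$ the
source is a multiple of $h[\Delta,\chi_j]u$, which is $O(1)$ in $L^2$. For waves
it is $-[\Delta,\chi_j]u$, which is $O(h^{-1})$ in $L^2$ and $O(1)$ in $H^{-1}$,
hence $O(h^{-s})$ in $H^{s-1}_D$. In the same way the data are $O(h^{-s})$ in
$H_D^s\times H_D^{s-1}$. Duhamel's formula and Minkowski's inequality give
\eqref{eq:local}.

\subsection{Very long times}

\begin{thm}[{\cite[Theorem 2.1]{Ika}, see also \cite[\S4]{Bur}}]
\label{thm:ikawa}
Assume \eqref{eq:IK1} and \eqref{eq:IK2}, and let $\chi\in C_c^\infty(\R^3)$.
There are $a_0,M>0$ such that
$\mathcal R(\lambda)=\chi(P^2-\lambda^2)^{-1}\chi$ extends holomorphically from
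$\im\lambda>0$ to a neighborhood of the strip $|\im\lambda|\le a_0$, and
$\|\mathcal R(\lambda)\|_{L^2\to L^2}\lesssim\langle\lambda\rangle^M$ in this
strip.
\end{thm}

For bounded $\re\lambda$ this is only the classical absence of real poles,
zero included, for the Dirichlet problem in $\R^3$ \cite{LP}. By Stone's
formula,
\begin{equation}\label{eq:stone}
\chi F(P)\chi=\int_0^\infty F(\lambda)E(\lambda)\,d\lambda,\qquad
E(\lambda)=\frac{\lambda}{\pi i}\big(\mathcal R(\lambda)-\mathcal R(-\lambda)\big),
\end{equation}
and $\|E(\lambda)\|\lesssim|\lambda|^2\langle\lambda\rangle^M$ in the strip.

\begin{lem}\label{lem:long}
Let $Q$ be a cutoff and $2\le r<\infty$. There is $C_0$ such that, for both
groups, $\|QW(t)Q^*\|_{L^{r'}\to L^r}\lesssim t^{-2}$ when
$|t|\ge C_0|\log h|$.
\end{lem}

\begin{proof}
Let $t>0$, and take $\chi$ with $A=A\chi$. We apply \eqref{eq:stone} to
$F(\lambda)=e^{-it\omega(\lambda)}\psi^2(h\lambda)$, where
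$\omega=h\lambda^2/2$ or $\omega=\lambda$. Replace $\psi^2$ by an almost
analytic extension supported near $\supp\psi$, and move the contour to
$\im\lambda=-a_0$ by Stokes' formula. In the region swept out,
$\re\lambda\sim h^{-1}$ and $|e^{-it\omega}|\le e^{-ct|\im\lambda|}$. So for
every $m$
\[
\|QW(t)Q^*\|_{L^2\to L^2}\lesssim
h^{-M-3}\Big(e^{-ca_0t}+\int_0^{a_0}(hy)^me^{-cty}\,dy\Big).
\]
If $m$ and $C_0$ are large, this is $O((h/t)^{2r})$ for $t\ge C_0|\log h|$.
Interpolate with $\|QW(t)Q^*\|_{L^1\to L^\infty}\lesssim h^{-3}$, and take
adjoints for $t<0$.
\end{proof}

\subsection{Escaping rays}

As the obstacles are strictly convex, the generalized bicharacteristics are the
orbits of $\Phi_t$. We use the theorem of Melrose and Sj\"ostrand \cite{MS} in
its semiclassical version, for which see \cite{Leb} and the appendix of
\cite{Iva}.

\begin{thm}[Propagation of singularities]\label{thm:MS}
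Let $Q,Q'$ be cutoffs and $I$ a compact interval. If
$\Phi_t(\supp Q')\cap\supp Q=\emptyset$ for all $t\in I$, then $QU(t)Q'^*$ is
negligible, uniformly for $t\in I$.
\end{thm}

The theorem is usually phrased as follows: off the wave front set of the source,
the boundary wave front set of a Dirichlet solution is characteristic and
invariant under the flow. To pass to the form above, write $Q'=A'\psi_1(hP)$
and $\phi(-\lambda^2/2)=\psi_1(\lambda)$, and consider
$\phi(hD_t)(1_{t>0}U(t)A'^*f)$. Its source is microlocalized on
$\{t=0\}\times\supp Q'$. Modulo $O(h^\infty)$, it vanishes for $t<0$ and equals
$U(t)Q'^*f$ for $t>0$. So the wave front set of $U(t)Q'^*f$ lies on the rays
issued from $\supp Q'$.

We note one consequence. Let $A$ be a semiclassical pseudodifferential operator
with symbol compactly supported in $\Omega\times\R^3$, and fix $t$. Then
\begin{equation}\label{eq:insert}
A=1\text{ microlocally near }\Phi_t(\supp Q)\ \Longrightarrow\
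(1-A)U(t)Q^*\text{ is negligible.}
\end{equation}
In any fixed ball this follows from Theorem~\ref{thm:MS} and a partition of
unity. Outside a large ball it follows from finite speed of propagation,
because $U(t)\psi(hP)=\int k(s)\cos(sP)\,ds$ with
$k(s)=O(h^\infty|s|^{-\infty})$ for large $|s|$.

\begin{lem}\label{lem:escape}
Let $Q,Q'$ be cutoffs and $T\ge0$. Suppose that all rays issued from $\supp Q'$
go to infinity as $t\to+\infty$, and avoid $\supp Q$ for $t\ge T$. Then
$QU(t)Q'^*$ is negligible, uniformly for $T\le t\le|\log h|$.
\end{lem}

\begin{proof}
Write $Q=A\psi(hP)$. Take $R$ such that the ball $\{|x|<R\}$ contains the
obstacles and $A=A1_{|x|<R}$. The set $\mathcal O=\{|x|>R+1,\ x\cdot\xi>0\}$ is
open and forward invariant. By compactness, $\Phi_{T'}(\supp Q')\subset\mathcal O$
for some $T'\ge T$. Theorem~\ref{thm:MS} covers $T\le t\le T'$.

Let $A_1$ be an interior operator whose symbol $a_1\in C_c^\infty(\mathcal O)$
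is real and equals one near $\Phi_{T'}(\supp Q')$. By \eqref{eq:insert},
\[
QU(T'+s)Q'^*=AU(s)A_1^*\,U(T')\psi(hP)Q'^*+O(h^\infty).
\]
Let $\|f\|_{L^2}=1$. The evolution of $A_1^*f$ in the whole space is, modulo
$O(h^\infty)$,
\[
v(s,x)=(2\pi h)^{-3}\iint e^{i((x-y)\cdot\xi-s|\xi|^2/2)/h}a_1(y,\xi)f(y)\,dy\,d\xi .
\]
For $|x|\le R$ and $s\ge0$ we have $|x-y-s\xi|\gtrsim1+s$ on $\supp a_1$.
Integrating by parts in $\xi$, we see that $v$ and $\nabla v$ are $O(h^\infty)$
there. Let $\chi$ equal one near the obstacles and be supported in $\{|x|<R\}$.
Then $(1-\chi)v$ solves the Dirichlet problem with an $O(h^\infty)$ source, so
$U(s)A_1^*f=(1-\chi)v(s)+O((1+s)h^\infty)$ in $L^2$. Hence $AU(s)A_1^*$ is
negligible for $0\le s\le|\log h|$.
\end{proof}

\section{Reduction to logarithmic times}\label{sec:red}

We show in this section that Theorem~\ref{th} follows from the next statement.

\begin{prop}[Dispersion on a small piece of phase space]\label{prop:main}
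Let $W$ be either group. Every $\rho\in\M$ has a neighborhood $V$ with the
following property. For each cutoff $Q$ supported in $V$ there are
$T,\epsilon,\nu>0$ such that, uniformly for $T\le|t|\le\epsilon|\log h|$,
\begin{align}
\|QW(t)Q^*\|_{L^2\to L^2}&=O(h^\infty)&&\text{if }\rho\notin\K,\label{eq:D1}\\
\|QW(t)Q^*\|_{L^1\to L^\infty}&\lesssim h^{-\sigma}e^{-\nu|t|}
&&\text{if }\rho\in\K.\label{eq:D2}
\end{align}
\end{prop}

\subsection{High frequencies in a bounded region}

\begin{lem}\label{lem:compact}
Assume Proposition~\ref{prop:main} for $W$, and let $\chi\in C_c^\infty(\R^3)$.
For every sharp pair,
\[
\|\chi W(t)\psi(hP)f\|_{L^q(\R,L^r)}\lesssim h^{-\sigma(1/2-1/r)}\|f\|_{L^2}.
\]
The same holds for $q=r=2$ if no trapped ray meets $\supp\chi$.
\end{lem}

\begin{proof}
A point of $\M$ over the boundary has a basis of neighborhoods defined by
conditions on $x$, $\xi'$ and $|\xi|$. So partitions of unity in $x$, $\eta$ and
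$|\xi|$ write $\chi\psi(hP)$ as a finite sum of cutoffs $Q$, each supported in
the neighborhood $V$ of some point $\rho$ over $\supp\chi$. Fix one of them.

Let $\cN(L)$ be the norm of $f\mapsto QW(t)f$ from $L^2$ to $L^q(I,L^r)$, where
$I$ is any interval of length $L$, and let
$k(t)=\|QW(t)Q^*\|_{L^{r'}\to L^r}$. We claim that for $L\le L'\le\infty$
\begin{equation}\label{eq:TT}
\cN(L')^2\le3\,\cN(L)^2+\|k\|_{L^{q/2}(L\le|t|\le L')}.
\end{equation}
Take $G$ of norm one in $L^{q'}(I,L^{r'})$ with $|I|=L'$. Cut $I$ into
consecutive intervals $I_j$ of length $L$, and put
$g_j=\int_{I_j}W(-t)Q^*G(t)\,dt$. In
$\|\sum g_j\|^2=\sum\langle g_j,g_l\rangle$, the terms with $|j-l|\le1$
contribute at most $3\sum\|g_j\|^2\le3\cN(L)^2$, because $q'\le2$. The others
contribute at most
\[
\iint_{L\le|t-s|\le L'}k(t-s)\,\|G(t)\|_{L^{r'}}\|G(s)\|_{L^{r'}}\,dt\,ds,
\]
and Young's inequality gives \eqref{eq:TT}.

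Put $H=h^{-\sigma(1/2-1/r)}\geq1$. We have $\cN(T)\lesssim H$ by
\eqref{eq:local}, or by unitarity if $q=r=2$. For $T\le|t|\le\epsilon|\log h|$
we have $k(t)\lesssim H^2e^{-\nu'|t|}$ with some $\nu'>0$. This follows by
interpolating \eqref{eq:D1} with the $O(h^{-3})$ bound from $L^1$ to $L^\infty$,
or \eqref{eq:D2} with the $O(1)$ bound on $L^2$; the second case occurs only
when $r>2$. So \eqref{eq:TT} gives $\cN(\epsilon|\log h|)\lesssim H$. Adding a
bounded number of intervals, we get $\cN(C_0|\log h|)\lesssim H$. A second use
of \eqref{eq:TT}, now with Lemma~\ref{lem:long}, gives $\cN(\infty)\lesssim H$.
\end{proof}

\subsection{Low frequencies and the region near infinity}

Fix a sharp pair. Now let $h>0$ be arbitrary, let $\|f\|_{L^2}=1$, and put
\[
u=e^{it\Delta}\psi(hP)f,\quad s=0,\quad s'=\tfrac12,\qquad\text{or}\qquad
u=e^{-itP}\psi(hP)f,\quad s=s'=\tfrac2q .
\]
Let $\chi,\chi_1\in C_c^\infty(\R^3)$, with $\chi=1$ and $\chi_1=0$ near the
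convex hull of the obstacles, and $\chi_1=1$ near $\supp\nabla\chi$. We claim
that
\begin{equation}\label{eq:near}
\|\chi u\|_{L^q(\R,L^r)}+\|\chi_1u\|_{L^2(\R,H^{s'})}\lesssim h^{-s}.
\end{equation}

For $h\le h_0$ small, Lemma~\ref{lem:compact} bounds the first term, after a
change of time scale in the Schr\"odinger case. It also shows that $u$ and
$h^2\Delta u$ are $O(h^{s'-s})$ in $L^2_{t,x}$ near $\supp\chi_1$. Elliptic
regularity and interpolation then bound the second term.

For $h\ge h_0$, let $\omega=\lambda^2$ or $\omega=\lambda$. For any test
function $\chi_2$, the $TT^*$ argument, Plancherel's theorem in $t$ and
\eqref{eq:stone} give
\[
\|\chi_2u\|_{L^2(\R,L^2)}^2\lesssim
\sup_{h\lambda\in\supp\psi}\frac{\|E(\lambda)\|}{\omega'(\lambda)}\lesssim h^{-2s}.
\]
The same bound holds for each $P^ju$. By elliptic regularity, $\chi u$ and
$\chi_1u$ are $O(h^{-s})$ in $H^1(\R,H^2)$, and \eqref{eq:near} follows from
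Sobolev's embedding.

We treat $(1-\chi)u$ as in \cite{SS00,ST}. It solves the equation in $\R^3$ with
the source $\pm[\Delta,\chi]u$, which is supported in a fixed ball and is
$O(h^{-s})$ in $L^2(\R,H^{s'-1})$ by \eqref{eq:near}. In $\R^3$ one has
\cite{CS}, \cite[Lemma 2.2]{SS00}
\[
\|\chi_2e^{it\Delta}g\|_{L^2(\R,H^{1/2})}\lesssim\|g\|_{L^2},\qquad
\|\chi_2e^{it|D|}g\|_{L^2(\R,H^{1-s})}\lesssim\|g\|_{\dot H^{1-s}} .
\]
Compose the duals of these bounds with the free Strichartz estimates. Since
$q>2$, the Christ--Kiselev lemma \cite{CK} shows that the Duhamel term is
$O(h^{-s})$ in $L^qL^r$.

The contribution of the data is $O(h^{-s})$ as well. This is clear for the
Schr\"odinger equation. For waves, multiplication by $1-\chi$ is bounded in both
directions between $\dot H^1(\Omega)$ and $\dot H^1(\R^3)$, because
$\dot H^1\subset L^6$. By duality and interpolation it maps
$\dot H^\theta(\Omega)$ to $\dot H^\theta(\R^3)$ for $|\theta|\le1$. Altogether,
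\begin{equation}\label{eq:dyadic}
\|u\|_{L^q(\R,L^r(\Omega))}\lesssim h^{-s}\qquad\text{for all }h>0 .
\end{equation}
By \eqref{eq:bern}, this extends to all the wave exponents $(q,r,s)$ of
Theorem~\ref{th}.

\subsection{Summation over frequencies}

Let $u=e^{it\Delta}f$ or $u=e^{\pm itP}f$, and let $u_j=\psi(2^{-j}P)u$ be a
dyadic decomposition. For $2\le r<\infty$ the Littlewood--Paley inequality
\cite{IP} gives $\|u(t)\|_{L^r}^2\lesssim\sum_j\|u_j(t)\|_{L^r}^2$. With
Minkowski's inequality and \eqref{eq:dyadic} we obtain
$\|u\|_{L^qL^r}\lesssim\|f\|_{\dot H^s}$.

For waves with $r=\infty$, put $1/q_\pm=1/q\pm\theta$ with $\theta>0$ small, and
$M_\pm(t)=\sup_j2^{\pm\theta j}\|u_j(t)\|_{L^\infty}$. Bounding the supremum by
the $\ell^2$ norm and using \eqref{eq:dyadic} for $(q_\pm,\infty)$, we get
$\|M_\pm\|_{L^{q_\pm}}\lesssim\|f\|_{\dot H^s}$. Since
$\sum_j\|u_j(t)\|_{L^\infty}\lesssim(M_+M_-)^{1/2}$, H\"older's inequality
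concludes. The Schr\"odinger pair $(\infty,2)$ is trivial. Thus
Proposition~\ref{prop:main} implies Theorem~\ref{th}.

\section{Construction of an approximate solution}\label{sec:wkb}

\subsection{Reflected rays}

Let $d$ be the least distance between two obstacles. Take $y_-\in\Theta_i$,
$y\in\Theta_j$ and $y_+\in\Theta_l$ with $i\ne j\ne l$. By \eqref{eq:IK2}, or by
convexity if $i=l$, the point $y$ is not on the segment $[y_-,y_+]$. By
compactness there is $\delta>0$ such that
\begin{equation}\label{eq:turn}
\Big|\frac{y_+-y}{|y_+-y|}-\frac{y-y_-}{|y-y_-|}\Big|\ge8\delta .
\end{equation}
In particular, \emph{a contact that is preceded and followed by other contacts
has cosine at least $4\delta$}.

A \emph{word} of length $|w|=n\ge0$ is a sequence $w=(w_1,\dots,w_n)$ in
$\{1,\dots,N\}$ with $w_k\ne w_{k+1}$. A \emph{path of type $w$} is a sequence
$\mathbf y=(y_0,\dots,y_{n+1})$ in $\R^3$ with $y_k\in\Theta_{w_k}$ for
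$1\le k\le n$. Its length is $L(\mathbf y)=\sum|y_{k+1}-y_k|$. A \emph{ray of
type $w$} is such a path $\mathbf x$ for which, with unit vectors
$e_0,\dots,e_n$ and lengths $\ell_k\geq0$,
\[
x_{k+1}-x_k=\ell_ke_k,
\]
and, for $1\le k\le n$,
\[
x_k\in\partial\Omega,\qquad e_k-e_{k-1}=2\kappa_k\nn(x_k),\qquad\kappa_k\ge\delta .
\]
Thus $\kappa_k$ is the cosine at $x_k$. We allow $\ell_0=0$ and $\ell_n=0$.

\begin{lem}[Fermat's principle]\label{lem:fermat}
There is $c>0$ such that, for every ray $\mathbf x$ and every path $\mathbf y$
of the same type,
\[
L(\mathbf y)\ge L(\mathbf x)+e_n\cdot(y_{n+1}-x_{n+1})-e_0\cdot(y_0-x_0)
+c\sum_{k=1}^n|y_k-x_k|^2 .
\]
\end{lem}

\begin{proof}
We have $L(\mathbf y)\ge\sum e_k\cdot(y_{k+1}-y_k)$, with equality for
$\mathbf y=\mathbf x$. Subtract and sum by parts. Besides the two end terms, this
leaves $\sum_{k=1}^n2\kappa_k\nn(x_k)\cdot(x_k-y_k)$. By strict convexity,
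$\nn(x_k)\cdot(x_k-y_k)\gtrsim|x_k-y_k|^2$.
\end{proof}

We also need the classical description of the linearized flow, which goes back
to Sinai \cite{Sin}. Consider a ray of speed $|\xi|$ and a variation
$(\dot x,\dot\xi)$ of it, taken at fixed time. A free flight of duration $t$ adds
$t\dot\xi$ to $\dot x$. Differentiating the reflection law at $x_k$ gives
\[
\dot x^+=R_k\dot x^-,\qquad\dot\xi^+=R_k\dot\xi^-+|\xi|K_k\dot x^+,\qquad
K_k=2\kappa_k\,\Pi_k^{T}\,d\nn(x_k)\,\Pi_k .
\]
Here $R_k$ is the orthogonal reflection in the tangent plane, and $\Pi_k$ is the
projection onto that plane along $e_k$. The matrix $K_k$ is a bounded Lipschitz
function of $(x_k,e_k)$, since $\kappa_k\ge\delta$. For some fixed $c_0>0$ it
belongs to
\[
\mathcal B(e_k)=\{B=B^T:\ Be_k=0,\ B\ge c_0\text{ on }e_k^\perp\}.
\]
Suppose that $\dot\xi=|\xi|B_k\dot x$ just after the $k$-th reflection, with
$B_k\in\mathcal B(e_k)$. The next flight multiplies $\dot x$ by $1+\ell_kB_k$,
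and after the next reflection the same relation holds with
\begin{equation}\label{eq:ric}
B_{k+1}=R_{k+1}\cF_{\ell_k}(B_k)R_{k+1}+K_{k+1}\in\mathcal B(e_{k+1}),\qquad
\cF_\ell(B)=B(1+\ell B)^{-1}.
\end{equation}
As $\|\cF_\ell(B)\|\le1/d$ for $\ell\geq d$, the matrices $B_{k+1}$ are uniformly
bounded.

\subsection{The phases}

Fix $(z_0,\xi_0)\in\K$ with $z_0\in\Omega$. Let $D$ be a small open ball around
it, such that the rays issued from $\overline D$ all hit the same obstacle
first, with cosine larger than $3\delta$, and have speed in
$I_0=[|\xi_0|/2,2|\xi_0|]$. Fix $\tau_0>0$ such that these rays have no contact
in $[0,\tau_0]$ and $2|\xi_0|\tau_0<d$.

For $|w|=n$, let $D_w$ be the set of $(z,\xi)\in D$ whose first $n$ contacts lie
on $\Theta_{w_1},\dots,\Theta_{w_n}$ and have cosines larger than $\delta$. It is
open, by \eqref{eq:IK2}. Let $t_k$, $x_k$ and $|\xi|e_k$ be the time, the point
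and the outgoing velocity of the $k$-th contact, with $t_0=0$, $x_0=z$ and
$|\xi|e_0=\xi$. Let $T_1>\tau_0$ exceed all flight times $t_{k+1}-t_k$. For
$(z,\xi)\in D_w$ and $t_n\le t\le t_n+T_1$ we put
\[
X_w(t,z,\xi)=x_n+(t-t_n)|\xi|e_n,\qquad J_w=|\det\partial_zX_w| .
\]
For a variation of $z$ alone, \eqref{eq:ric} applies with $B_1=K_1$. Hence
$\partial_zX_w$ is a product of orthogonal matrices and of matrices
$1+\ell B_k\ge1$, and
\begin{equation}\label{eq:jac}
\|(\partial_zX_w)^{-1}\|\le1,\qquad
J_w\ge\prod_{k=1}^{n-1}\det(1+\ell_kB_k).
\end{equation}
Moreover $J_{wl}=J_w$ at $t=t_{n+1}$, where $wl$ is $w$ followed by the
letter $l$.

A family of functions indexed by words is \emph{tame} if, for each $m$, its
derivatives of order at most $m$ are bounded by $C_m^{|w|+1}$. The billiard map
has bounded derivatives where the cosine at arrival is at least $\delta$. By the
chain rule, $t_k$, $x_k$, $e_k$ (for $k\le n$) and $X_w$ are tame. These crude
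bounds are the only ones we need on higher derivatives.

\begin{lem}\label{lem:phase}
The map $z\mapsto X_w(t,z,\xi)$ is injective, with tame inverse. The tame
function $S_w$ defined by
\[
S_w(t,X_w(t,z,\xi),\xi)=z\cdot\xi+t|\xi|^2/2
\]
satisfies $\nabla_xS_w=|\xi|e_n$ and $\partial_tS_w+|\nabla_xS_w|^2/2=0$. For
fixed $t>\tau_0$ and $x$, the function
$\xi\mapsto S_w(t,x,\xi)+\tau_0|\xi|^2/2$ is the restriction of a concave
function on $\R^3$.
\end{lem}

\begin{proof}
The rays from $z$ to $x=X_w(t,z,\xi)$ and from $z'$ to $x'=X_w(t,z',\xi)$ have
the same length $t|\xi|$. By Lemma~\ref{lem:fermat},
\begin{equation}\label{eq:convex}
\xi\cdot(z'-z)\ge|\xi|e_n\cdot(x'-x)+c|\xi|\sum_{k=1}^n|x_k'-x_k|^2 .
\end{equation}
If $x=x'$, adding the symmetric inequality shows that the reflection points
coincide. As the lengths and the initial directions coincide too, $z=z'$. The
inverse is tame by \eqref{eq:jac}. In general \eqref{eq:convex} gives
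$S_w(t,x',\xi)-S_w(t,x,\xi)\ge|\xi|e_n\cdot(x'-x)$, so $\nabla_xS_w=|\xi|e_n$.
Differentiating the definition of $S_w$ in $t$ then gives the eikonal equation.

Finally let $t'=t-\tau_0$, and apply Lemma~\ref{lem:fermat} to the ray from
$z+\tau_0\xi$ to $x$, whose length is $t'|\xi|$. For every path $\mathbf y$ of
type $w$ ending at $x$,
\[
\frac{L(\mathbf y)^2}{2t'}\ge\frac{t'|\xi|^2}2+|\xi|\big(L(\mathbf y)-t'|\xi|\big)
\ge\frac{t'|\xi|^2}2-\xi\cdot(y_0-z-\tau_0\xi),
\]
with equality for the ray itself. Therefore
\[
S_w(t,x,\xi)+\frac{\tau_0|\xi|^2}2=
\inf_{\mathbf y}\Big(\xi\cdot y_0+\frac{L(\mathbf y)^2}{2t'}\Big).
\]
The right side is an infimum of affine functions of $\xi$. It is finite on all
of $\R^3$, since $L(\mathbf y)\ge|x-y_0|$.
\end{proof}

\subsection{Decay of the reflected waves}

Let $\Lambda_w=\sup J_w^{-1/2}$, with $\Lambda_w=0$ if $D_w$ is empty.

\begin{lem}\label{lem:sum}
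There is $\nu>0$ such that $\sum_{|w|=n}\Lambda_w\lesssim e^{-\nu n}$.
\end{lem}

\begin{proof}
Let $n\ge3$. Put $m=n$ if $w_n\ne w_1$, and $m=n-1$ otherwise, so that
$w_m\ne w_1$. Minimize the perimeter among closed polygons with vertices
$x_k'\in\Theta_{w_k}$, $1\le k\le m$. By \eqref{eq:turn} and the first order
condition, each vertex of a minimizer lies on $\partial\Omega$, and the change of
direction there is a positive multiple of $\nn$. So the minimizer is a periodic
ray, the $j$-th iterate of some $\gamma\in\mathcal P$. We mark its data with
primes.

Let $\mathbf x$ be a ray issued from $D_w$. Cut both rays at their first and
$m$-th reflection points, apply Lemma~\ref{lem:fermat} in both directions, and
add. The lengths cancel and the end terms are bounded. Hence
\begin{equation}\label{eq:shadow}
\sum_{k=1}^m|x_k-x_k'|^2\lesssim1,\qquad\text{and so}\qquad
\sum_{k=1}^m|x_k-x_k'|\lesssim\sqrt n .
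\end{equation}

Put $\theta=(1+c_0d)^{-1}<1$. Let $B\in\mathcal B(e)$, $B'\in\mathcal B(e')$
and $\ell\ge d$. We have
$\cF_\ell(B)-\cF_\ell(B')=(1+\ell B)^{-1}(B-B')(1+\ell B')^{-1}$. The first
factor has norm at most $\theta$ on $e^\perp$, and $(B-B')e=B'(e'-e)$. Thus
\begin{equation}\label{eq:contract}
\|\cF_\ell(B)-\cF_\ell(B')\|\le\theta\|B-B'\|+\|B'\|\,|e-e'| .
\end{equation}
Taking $e=e'$, we see that along the periodic ray the recursion \eqref{eq:ric}
is a contraction. So it has an $m$-periodic solution $B_k'$. The plane
$\{(v,B_1'v):v\perp e_1'\}$ is invariant under the $j$-th power of the linearized
Poincar\'e map of $\gamma$, which expands it. The eigenvalues of a symplectic map
come in inverse pairs, so
\begin{equation}\label{eq:lambda}
\lambda_\gamma^{-2j}=\prod_{k=1}^m\det(1+\ell_k'B_k')\ge\theta^{-2m}.
\end{equation}

By \eqref{eq:ric} and \eqref{eq:contract}, for $1\le k\le m-2$,
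\[
\|B_{k+1}-B_{k+1}'\|\le\theta\|B_k-B_k'\|+C\sum_{i=k}^{k+2}|x_i-x_i'| .
\]
Summing over $k$ and using \eqref{eq:shadow}, we get
$\sum_{k<m}(\|B_k-B_k'\|+|\ell_k-\ell_k'|)\lesssim\sqrt n$. Comparing the
logarithms of the products in \eqref{eq:jac} and \eqref{eq:lambda} gives
$\Lambda_w\le e^{C\sqrt n}\lambda_\gamma^j$.

Let $|\gamma|\le d_\gamma/d$ be the number of reflections of $\gamma$, so that
$j|\gamma|=m\geq n-1$. Given $n$, $\gamma$ and $j$, the word $w$ is determined by
a starting vertex and an orientation of $\gamma$. Therefore
\[
\sum_{|w|=n}\Lambda_w\lesssim e^{C\sqrt n-2\nu n}
\sum_{\gamma\in\mathcal P}d_\gamma\sum_{j\ge1}
\big(\lambda_\gamma e^{2\nu|\gamma|}\big)^j,
\]
where only those $\gamma$ that occur above need be kept. For them
$\lambda_\gamma\le\theta^{|\gamma|}$ by \eqref{eq:lambda}. Choose $\nu$ with
$\theta e^{2\nu}<1$ and $2\nu\le\alpha d$. Then the inner sum is
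$O(\lambda_\gamma e^{\alpha d_\gamma})$, and \eqref{eq:IK1} concludes.
\end{proof}

\subsection{The amplitudes}

Let $b\in C_c^\infty(D)$ with $0\le b\le1$, and put
$f_\xi(x)=b(x,\xi)e^{ix\cdot\xi/h}$. We approximate $U(t)f_\xi$ by a sum of
reflected waves. Just after each reflection, we drop the rays that are about to
miss the obstacles or to hit one almost tangentially.

Use $(t,z,\xi)$ as coordinates on the range of $X_w$. By
Lemma~\ref{lem:phase} and Liouville's formula $\partial_t\log J_w=\Delta S_w$,
for any function $p(t,z,\xi)$ we have
\begin{equation}\label{eq:conj}
\big(\partial_t-\tfrac{ih}2\Delta\big)\big(e^{iS_w/h}J_w^{-1/2}p\big)
=e^{iS_w/h}J_w^{-1/2}(\partial_t-h\cL_w)p .
\end{equation}
On the left $\partial_t$ is taken at fixed $x$, on the right at fixed $z$, and
$\cL_w=\frac i2J_w^{1/2}\Delta_xJ_w^{-1/2}$ is a differential operator in $z$
with tame coefficients. Given $\zeta=\sum_{k=0}^3h^k\zeta_k$ with
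$\zeta_k\in C_c^\infty(D_w)$, define
\[
p_w[\zeta]=\sum_{k=0}^3h^kp_k,\qquad p_0=\zeta_0,\qquad
p_k(t)=\zeta_k+\int_{t_n}^t\cL_wp_{k-1}(s)\,ds .
\]
This function equals $\zeta$ at $t=t_n$, vanishes for $(z,\xi)$ outside the
supports of the $\zeta_k$, and satisfies
\begin{equation}\label{eq:transport}
(\partial_t-h\cL_w)p_w[\zeta]=-h^4\cL_wp_3 .
\end{equation}

By \eqref{eq:IK2}, a half-line issued from $x\in\partial\Omega$ in the direction
$e$ meets at most one other obstacle. Let $\kappa(x,e)$ be the cosine of that
contact, and $0$ if there is none. The function $\kappa$ is continuous, and it is
smooth where it is positive. Choose smooth functions $g,\beta:[0,\infty)\to[0,1]$
with
\[
g=0\text{ on }[0,2\delta],\quad g=1\text{ on }[3\delta,\infty),\qquad
\beta=1\text{ near }0,\quad\supp\beta\subset[0,\tau_0).
\]
On $D_w$ put $g_n=g(\kappa(x_n,e_n))$ if $n\ge1$, and $g_0=1$. Starting from
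$b_\emptyset=b$, define by induction on $n=|w|$
\begin{align*}
p_w^{\rm keep}&=1_{t\le t_{n+1}}\,p_w[g_nb_w],\\
p_w^{\rm drop}&=\beta(t-t_n)\,p_w[(1-g_n)b_w],\\
b_{wl}&=-p_w^{\rm keep}\big|_{t=t_{n+1}}\quad\text{on }D_{wl}.
\end{align*}
This makes sense: $g_nb_w$ has compact support in the disjoint union of the open
sets $D_{wl}$, so $b_{wl}$ has compact support in $D_{wl}$. Finally let
\begin{equation}\label{eq:v}
a_w=J_w^{-1/2}\big(p_w^{\rm keep}+p_w^{\rm drop}\big),\qquad
v_\xi(t,x)=\sum_we^{iS_w(t,x,\xi)/h}a_w(t,x,\xi),
\end{equation}
where $a_w$ is viewed as a function of $(t,x,\xi)$ and extended by zero.

Each $a_w$ is smooth on $[0,\infty)\times\overline\Omega\times\R^3$. Indeed, the
only sharp truncations are at $t=t_n$ and $t=t_{n+1}$. There the rays cross
$\partial\Omega$ transversally, so the part cut off lies inside an obstacle (or
in $t<0$, for $t_0$). The supports in $(x,\xi)$ lie in a fixed compact set, and
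\begin{equation}\label{eq:count}
a_w(t,\cdot,\cdot)\ne0\ \Longrightarrow\ t/T_1-1\le|w|\le t/\tau_0 .
\end{equation}
In particular the sum \eqref{eq:v} has $O(e^{Ct})$ nonzero terms.

The $a_w$ are tame, uniformly in $h$. To see this, argue by induction on the
order $k$ in $h$. Unrolling the recursion writes the coefficient of $h^k$ in
$b_w$ as a sum of at most $n+1$ terms. Each term is a product of at most $n$
factors $-g_i$ with either $b$ or an integral of $\cL_{w'}p_{k-1}$, where $w'$ is
an initial segment of $w$. Such products are tame by Leibniz' rule, because
$|g_i|\le1$. For $k=0$ the coefficient is just $(-1)^ng_0\cdots g_{n-1}b$, whence
\begin{equation}\label{eq:amp}
|a_w|\le\Lambda_w+hC^{|w|+1}.
\end{equation}

Let $\mathcal V\subset\M$ be the set of points whose ray has at least two
contacts at positive times. It is a neighborhood of $\K$, since transversal
contacts persist under perturbation.

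\begin{prop}\label{prop:wkb}
If $Q$ is a cutoff supported in $\mathcal V$, then, uniformly in $\xi$,
\[
\|Q(U(t)f_\xi-v_\xi(t))\|_{L^\infty}\lesssim h^{5/2}e^{Ct},\qquad
0\le t\le|\log h| .
\]
\end{prop}

\begin{proof}
We have $v_\xi(0)=f_\xi$. Also $v_\xi=0$ on $\partial\Omega$, because at
$t=t_{n+1}$ the waves $w$ and $wl$ have the same phase and opposite amplitudes.
By \eqref{eq:conj}, \eqref{eq:transport} and \eqref{eq:count},
\[
\big(\partial_t-\tfrac{ih}2\Delta\big)v_\xi=F+O_{L^2}(h^4e^{Ct}),\qquad
F=\sum_we^{iS_w/h}F_w ,
\]
where the tame amplitudes $F_w$ collect the terms in which $\beta$ is
differentiated. On $\supp F_w$, the point $(x,\nabla_xS_w)$ lies in the compact
set $\Gamma$ of all $(y+s\eta,\eta)$ with
\[
y\in\partial\Omega,\quad|\eta|\in I_0,\quad\eta\cdot\nn(y)\ge\delta|\eta|,\quad
\kappa(y,\eta/|\eta|)\le3\delta,\quad s\in\supp\beta'.
\]

Let $\mathcal E$ be the set of points of $\Omega\times(\R^3\setminus0)$ whose ray
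has at most one contact at positive times. It is open, because a limit of rays
with two such contacts also has two. It contains $\Gamma$: the next contact of a
ray from $\Gamma$, if there is one, has cosine at most $3\delta$, so it is the
last by \eqref{eq:turn}.

Choose an interior operator $A$ whose symbol lies in $C_c^\infty(\mathcal E)$
and equals one near $\Gamma$. The phase in the integral defining
$(1-A^*)(e^{iS_w/h}F_w)$ is non-stationary, uniformly in $w$. A fixed number of
integrations by parts gives $(1-A^*)F=O_{L^2}(h^4e^{Ct})$. By Duhamel's formula,
\[
v_\xi(t)-U(t)f_\xi=\int_0^tU(t-s)A^*F(s)\,ds+O_{L^2}(h^4e^{Ct}).
\]
Rays issued from $\mathcal E$ go to infinity and never enter $\mathcal V$. Apply
Lemma~\ref{lem:escape} with $T=0$ and $Q'=A\tilde\psi(hP)$, where
$Q\tilde\psi(hP)=Q$. With \eqref{eq:agmon}, it shows that $QU(t-s)A^*$ is
$O(h^\infty)$ from $L^2$ to $L^\infty$. For the remainder we use
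$\|Q\|_{L^2\to L^\infty}\lesssim h^{-3/2}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now prove Proposition~\ref{prop:main} for $W=U$. We need a form of the
stationary phase estimate in which derivatives enter only the remainder.

\begin{lem}\label{lem:sp}
Let $\varphi:\R^3\to\R$ be such that $\varphi+\tau_0|\xi|^2/2$ is concave. Let
$a\in C_c^\infty(\R^3)$ be supported in a fixed ball. Suppose that $\varphi$ is
smooth near $\supp a$, and that on $\supp a$ the derivatives of $\varphi$ and $a$
of order at most $18$ are bounded by $M\ge1$. Then
\[
\Big|\int e^{i\varphi/h}a\,d\xi\Big|\lesssim h^{3/2}\big(\sup|a|+h^{1/5}M^C\big),
\]
with constants depending only on $\tau_0$ and the ball.
\end{lem}

\begin{proof}
Let $\xi_*$ be the maximum point of $\varphi$. By concavity,
$|\nabla\varphi(\xi)|\ge\tau_0|\xi-\xi_*|$ on $\supp a$. Put $\varrho=h^{9/20}$,
and split the integral with $\chi((\xi-\xi_*)/\varrho)$, where $\chi$ is supported
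in the unit ball and equals one near $0$. In the outer part, each integration by
parts gains $h\varrho^{-2}=h^{1/10}$ at the cost of a power of $M$. After $17$ of
them this part is $O(h^{17/10}M^C)$.

If $a$ vanishes somewhere in $B(\xi_*,\varrho)$, the inner part is
$O(M\varrho^4)$. Otherwise this ball lies in $\supp a$. We then replace $a$ by
$a(\xi_*)$ and $\varphi$ by its Taylor polynomial of degree two. The error is
$O(M\varrho^4+M^2\varrho^6/h)=O(h^{17/10}M^2)$. By Parseval's formula, the
remaining Gaussian integral is at most
$Ch^{3/2}|a(\xi_*)|\,|\det\varphi''(\xi_*)|^{-1/2}\|\hat\chi\|_{L^1}$, and
$|\det\varphi''(\xi_*)|\ge\tau_0^3$.
\end{proof}

Since $(QU(t)Q^*)^*=QU(-t)Q^*$, it is enough to treat one sign of $t$.

\subsection*{Outside the trapped set}

Let $\rho\notin\K$. Reversing time by complex conjugation if necessary, we may
assume that its ray goes to infinity as $t\to+\infty$. Take $R$ large and
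$\mathcal O$ as in the proof of Lemma~\ref{lem:escape}. There are $T$ and a
neighborhood $V\subset\{|x|<R\}$ of $\rho$ with $\Phi_T(V)\subset\mathcal O$.
Lemma~\ref{lem:escape} with $Q'=Q$ gives \eqref{eq:D1}.

\subsection*{Near the trapped set}

Let $\rho\in\K$. Fix $\tau>0$ such that $(z_0,\xi_0)=\Phi_\tau(\rho)$ lies over
$\Omega$. We apply Section~\ref{sec:wkb} at $(z_0,\xi_0)$ with
$b(x,\xi)=\chi(x)m(\xi)$, where $\chi$ and $m$ have small supports and equal one
near $z_0$ and $\xi_0$. We also apply it at $(z_0,-\xi_0)$ with $b(x,-\xi)$, and
mark the resulting objects with a minus sign. We use the same $\tau_0<\tau$ in
both cases.

Choose a neighborhood $V$ of $\rho$ such that $b=1$ near $\Phi_\tau(V)$, and such
that $V$ and its image under $\xi\mapsto-\xi$ lie in $\mathcal V$. Let $Q$ be a
cutoff supported in $V$. Its complex conjugate $\overline Q$ is a cutoff
supported in that image. Put
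\[
A=\chi\,m(hD)^2\chi=(2\pi h)^{-3}\int\langle\,\cdot\,,f_\xi\rangle f_\xi\,d\xi .
\]
By \eqref{eq:insert}, $(1-A)U(\tau)Q^*$ is negligible. By \eqref{eq:agmon}
applied to its adjoint, it is $O(h^\infty)$ from $L^1$ to $L^2$. So, up to a
uniform $O(h^\infty)$, the kernel of $QU(t+\tau)Q^*$ is that of
$QU(t)AU(\tau)Q^*$. Since $\overline{f_\xi}=f^-_{-\xi}$, this kernel is
\[
(2\pi h)^{-3}\int\big(QU(t)f_\xi\big)(x)\,
\big(\overline QU(\tau)f^-_{-\xi}\big)(y)\,d\xi .
\]
Let $\tau\le t\le|\log h|$. We use Proposition~\ref{prop:wkb} in both factors,
and then the boundedness of $Q$ and $\overline Q$ on $L^\infty$. This gives
\[
\|QU(t+\tau)Q^*\|_{L^1\to L^\infty}\lesssim
h^{-3}\sup_{x,y\in\Omega}\Big|\int v_\xi(t,x)\,v^-_{-\xi}(\tau,y)\,d\xi\Big|
+h^{-1/2}e^{Ct}.
\]

The integral is a sum over pairs of words $(w,w')$. By \eqref{eq:count}, there
are $O(e^{Ct})$ words $w$ and $O(1)$ words $w'$. The term $(w,w')$ has phase and
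amplitude
\[
S_w(t,x,\xi)+S^-_{w'}(\tau,y,-\xi),\qquad a_w(t,x,\xi)\,a^-_{w'}(\tau,y,-\xi).
\]
By Lemma~\ref{lem:phase} and tameness, Lemma~\ref{lem:sp} applies to it with
$M\lesssim e^{Ct}$. Using \eqref{eq:amp} and Lemma~\ref{lem:sum}, we obtain
\begin{align*}
\|QU(t+\tau)Q^*\|_{L^1\to L^\infty}
&\lesssim h^{-3/2}\Big(\sum_{|w|\ge t/T_1-1}\Lambda_w+h^{1/5}e^{Ct}\Big)\\
&\lesssim h^{-3/2}\big(e^{-\nu t/T_1}+h^{1/5}e^{Ct}\big).
\end{align*}
If $\epsilon$ is small, the first term dominates for $t\le\epsilon|\log h|$. This
proves \eqref{eq:D2}. By Section~\ref{sec:red}, Theorem~\ref{th} follows for the
Schr\"odinger equation.

\section{The wave equation}

It remains to prove Proposition~\ref{prop:main} for $W(t)=e^{-itP}$. We keep the
same neighborhoods $V$. Let $Q=A\psi(hP)$ be supported in $V$, and let
$\phi\in C_c^\infty(0,\infty)$ satisfy $\phi(\lambda^2/2)=1$ for
$\lambda\in\supp\psi$. Fourier inversion in the variable $\mu=h^2P^2/2$ gives
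\begin{gather*}
Qe^{-itP}Q^*=\int_\R k(t,s)\,QU(s)Q^*\,ds,\\
k(t,s)=\frac1{2\pi h}\int e^{i(s\mu-t\sqrt{2\mu})/h}\phi(\mu)\,d\mu .
\end{gather*}
Let $t\ge1$. The second derivative of the phase in $\mu$ is comparable to $t$, so
$|k(t,s)|\lesssim(ht)^{-1/2}$ by van der Corput's lemma.

If $C_1$ is large and $s\notin[t/C_1,C_1t]$, the first derivative has size
$t+|s|$, so $k(t,s)=O(h^\infty(t+|s|)^{-\infty})$. These values of $s$ contribute
$O(h^\infty)$, both on $L^2$ and from $L^1$ to $L^\infty$. In either norm,
therefore,
\[
\|Qe^{-itP}Q^*\|\lesssim h^{-1/2}\,t^{1/2}
\sup_{t/C_1\le s\le C_1t}\|QU(s)Q^*\|+O(h^\infty).
\]
So \eqref{eq:D1} and \eqref{eq:D2} for $U$ imply the same bounds for $e^{-itP}$,
with $\sigma=\frac32+\frac12=2$, a larger $T$, and smaller $\epsilon$ and $\nu$.
Negative times follow by taking adjoints. This completes the proof of
Proposition~\ref{prop:main}, and hence of Theorem~\ref{th}.\qed

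\begin{thebibliography}{GHS13}

\bibitem[BGH10]{BGH}
N.~Burq, C.~Guillarmou, and A.~Hassell, \emph{Strichartz estimates without loss
on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. \textbf{20}
(2010), 627--656.

\bibitem[Bur04]{Bur}
N.~Burq, \emph{Smoothing effect for Schr\"odinger boundary value problems}, Duke
Math. J. \textbf{123} (2004), 403--427.

\bibitem[CK01]{CK}
M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations},
J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem[CS88]{CS}
P.~Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive
equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem[DPR10]{DPR}
P.~D'Ancona, V.~Pierfelice, and F.~Ricci, \emph{On the wave equation associated
to the Hermite and the twisted Laplacian}, J. Fourier Anal. Appl. \textbf{16}
(2010), 294--310.

\bibitem[GHS13]{GHS}
C.~Guillarmou, A.~Hassell, and A.~Sikora, \emph{Restriction and spectral
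multiplier theorems on asymptotically conic manifolds}, Anal. PDE \textbf{6}
(2013), 893--950.

\bibitem[HZ16]{HZ}
A.~Hassell and J.~Zhang, \emph{Global-in-time Strichartz estimates on
nontrapping, asymptotically conic manifolds}, Anal. PDE \textbf{9} (2016),
151--192.

\bibitem[Ika88]{Ika}
M.~Ikawa, \emph{Decay of solutions of the wave equation in the exterior of
several convex bodies}, Ann. Inst. Fourier (Grenoble) \textbf{38} (1988), no.~2,
113--146.

\bibitem[IMT18]{IMT}
T.~Iwabuchi, T.~Matsuyama, and K.~Taniguchi, \emph{Boundedness of spectral
multipliers for Schr\"odinger operators on open sets}, Rev. Mat. Iberoam.
\textbf{34} (2018), 1277--1322.

\bibitem[IP17]{IP}
O.~Ivanovici and F.~Planchon, \emph{Square function and heat flow estimates on
domains}, Comm. Partial Differential Equations \textbf{42} (2017), 1447--1466.

\bibitem[Iva10]{Iva}
O.~Ivanovici, \emph{On the Schr\"odinger equation outside strictly convex
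obstacles}, Anal. PDE \textbf{3} (2010), 261--293.

\bibitem[KT98]{KT}
M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math.
\textbf{120} (1998), 955--980.

\bibitem[Laf17a]{LafS}
D.~Lafontaine, \emph{Strichartz estimates without loss outside two strictly
convex obstacles}, arXiv:1709.03836.

\bibitem[Laf17b]{LafW}
D.~Lafontaine, \emph{About the wave equation outside two strictly convex
obstacles}, arXiv:1711.09734.

\bibitem[Laf18]{Laf}
D.~Lafontaine, \emph{Strichartz estimates without loss outside many strictly
convex obstacles}, arXiv:1811.12357.

\bibitem[Leb92]{Leb}
G.~Lebeau, \emph{Contr\^ole de l'\'equation de Schr\"odinger}, J. Math. Pures
Appl. (9) \textbf{71} (1992), 267--291.

\bibitem[LP89]{LP}
P.~D. Lax and R.~S. Phillips, \emph{Scattering theory}, revised ed., Academic
Press, 1989.

\bibitem[MS78]{MS}
R.~B. Melrose and J.~Sj\"ostrand, \emph{Singularities of boundary value
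problems. I, II}, Comm. Pure Appl. Math. \textbf{31} (1978), 593--617, and
\textbf{35} (1982), 129--168.

\bibitem[MS15]{MuS}
D.~M\"uller and A.~Seeger, \emph{Sharp $L^p$ bounds for the wave equation on
groups of Heisenberg type}, Anal. PDE \textbf{8} (2015), 1051--1100.

\bibitem[Sin70]{Sin}
Ya.~G. Sinai, \emph{Dynamical systems with elastic reflections}, Russian Math.
Surveys \textbf{25} (1970), no.~2, 137--189.

\bibitem[SS95]{SS95}
H.~F. Smith and C.~D. Sogge, \emph{On the critical semilinear wave equation
outside convex obstacles}, J. Amer. Math. Soc. \textbf{8} (1995), 879--916.

\bibitem[SS00]{SS00}
H.~F. Smith and C.~D. Sogge, \emph{Global Strichartz estimates for nontrapping
perturbations of the Laplacian}, Comm. Partial Differential Equations
\textbf{25} (2000), 2171--2183.

\bibitem[ST02]{ST}
G.~Staffilani and D.~Tataru, \emph{Strichartz estimates for a Schr\"odinger
operator with nonsmooth coefficients}, Comm. Partial Differential Equations
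\textbf{27} (2002), 1337--1372.

\bibitem[Str77]{Str}
R.~S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces
and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977),
705--714.

\end{thebibliography}

\end{document}
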